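\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\nor}[2]{\|#1\|_{#2}}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\title[The reduced basis error for clusters of eigenvalues]{On the reduced basis error for clusters of eigenvalues: a short proof of the Garrigue--Stamm expansion}
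\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garrigue and Stamm identified the leading term of the difference between an eigenprojector of a self-adjoint operator and its reduced basis approximation, and bounded the remainder quadratically. We prove their theorem in less than a page, from two algebraic identities. The remainder is obtained in closed form, with a bound which implies the original one and contains neither the size of the cluster nor the energy norm of the projection onto the reduced space. We also recover their formulas for one eigenmode, and their cluster estimate for reduced spaces built from perturbation theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subspace approximation of clusters of eigenvalues}

The reduced basis method, or Rayleigh--Ritz method, replaces a self-adjoint operator $H$ on a Hilbert space $\cH$ by its compression to the range of an orthogonal projector $\cP$. The projector $\Gamma$ onto $\nu$ eigenvectors of $H$, called their density matrix, is then approximated by the projector $\Lambda$ onto $\nu$ eigenvectors of the compression. An \textit{a priori} analysis relates the error $\Gamma-\Lambda$ to $(1-\cP)\Gamma$, the part of $\Gamma$ that the reduced space misses.

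Inequalities of this kind were obtained by Saad~\cite[Theorem 4.6]{Saad11} for one eigenvector, and for invariant subspaces in~\cite{Knyazev97,Beattie00,Stewart01,Ovtchinnikov06}, see also~\cite{Nakatsukasa20} for bounds in terms of residuals. Garrigue and Stamm~\cite[Theorem 3.1]{GarSta24} proved an expansion of $\Gamma-\Lambda$, with an explicit leading term and a quadratic remainder. It holds in energy norm, for unbounded operators, and without any gap condition on the exact eigenvalues. More recently, Stamm and Zeng~\cite[Section 2]{StaZen26} gave a short proof of an operator norm bound on $\Gamma-\Lambda$ for matrices. That bound needs the exact eigenvalues to be separated from the discarded reduced ones, and does not contain the expansion, for which the only proof we know is the original one.

\subsection{A proof from two identities}

In~\cite[Section 7]{GarSta24}, $\cH$ is split into three subspaces, hence $\Gamma-\Lambda$ into nine blocks. One block is handled by computing the trace of $(\Gamma-\Lambda)^4$, and two others by partially inverting a Liouvillian on the space of Hilbert--Schmidt operators. This leaves a remainder with seven terms to estimate.

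We split $\cH$ only along $\Lambda$. The block diagonal part of $\Gamma-\Lambda$ is then $(\Gamma-\Lambda)^2$ times a unitary operator. This single product replaces five of the seven terms, and its bound is immediate, also in energy norm. The off-diagonal part follows from applying one identity to $\nu$ vectors.

The ingredients are classical. The algebra of two projections is developed in~\cite[Section I.4.6]{Kato} and~\cite{AvrSeiSim94}. The formula for the diagonal blocks is standard in relativistic Hartree--Fock theory, see~\cite{BacBarHel99}, and it is used under a trace, for sums of eigenvalues, in~\cite[Lemma 2.5]{StaZen26}. Our other identity is the block elimination underlying Saad's bound, and the off-diagonal formula it produces is the one derived with the Liouvillian in~\cite[Section 7.7]{GarSta24}. Our contribution is to show that these two facts give the whole theorem, with smaller constants.

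\subsection{Organization of the document}

\begin{itemize}
\item Section~\ref{sec:def} fixes the notation and the hypotheses.
\item Section~\ref{sec:results} states the main theorem, followed by two companion results of~\cite{GarSta24}.
\item Section~\ref{sec:proof} contains the entire proof of the main theorem.
\item Sections~\ref{sec:proof_vec} and~\ref{sec:proof_pt} prove the companion results. The main theorem does not depend on them.
\item Appendix~\ref{sec:order} deals with a misprint in the statement of~\cite[Theorem 3.1]{GarSta24}.
\end{itemize}

\section{Definitions and assumptions}\label{sec:def}

The setting is that of~\cite[Section 2]{GarSta24}.

\subsection{Norms}

Let $\cH$ be a separable complex Hilbert space. We write $\norm{\cdot}$ for the vector and operator norms, and $\nor{\cdot}{2}$ for the Hilbert--Schmidt norm, which satisfies
\[
\norm{B}\le\nor{B}{2}=\nor{B^*}{2},\qquad \nor{CBC'}{2}\le\norm{C}\,\nor{B}{2}\,\norm{C'}.
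\]
The energy norm is given by a self-adjoint operator $A$ with bounded inverse. For $\delta\in\{0,1\}$ we set
\[
\nor{B}{2,\delta}:=\nor{A^\delta B}{2},\qquad c_A:=\norm{A^{-1}}.
\]
The orthogonal projector onto $\C u$ is $P_u$, and $P^\perp:=1-P$ for any orthogonal projector $P$.

\subsection{Exact and reduced eigenmodes}

Let $H$ be self-adjoint and let $\cP$ be an orthogonal projector. The reduced operator $H_\cP$ acts on $\cP\cH$ by $u\mapsto\cP Hu$, with domain $\cP\cH\cap\Dom H$. As in~\cite{GarSta24}, it is understood to be self-adjoint. See Remark~\ref{rq:forms} for the definition by quadratic forms.

Take $\nu\ge1$ and two orthonormal families $(\phi_\mu)_{\mu=1}^\nu$ and $(\psi_\mu)_{\mu=1}^\nu$ such that $H\phi_\mu=E_\mu\phi_\mu$ and $H_\cP\psi_\mu=\cE_\mu\psi_\mu$. The density matrices and their difference are
\[
\Gamma:=\sum_{\mu=1}^\nu P_{\phi_\mu},\qquad \Lambda:=\sum_{\mu=1}^\nu P_{\psi_\mu},\qquad \Delta:=\Gamma-\Lambda.
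\]
We assume that the $\cE_\mu$ lie in the discrete spectrum of $H_\cP$, and that the sum of their eigenspaces is exactly $\Lambda\cH$.

\subsection{Partial inverses}

By this assumption, $\cE_\mu-H_\cP$ has a bounded inverse on $(\cP-\Lambda)\cH$. We extend this inverse by zero on the orthogonal complement and call it $R_\mu$. It is self-adjoint with range in $\Dom H$, so $HR_\mu$ is bounded by the closed graph theorem, and $R_\mu H$ stands for its bounded extension $(HR_\mu)^*$. The definition and its adjoint read
\begin{equation}\label{eq:R}
R_\mu\Lambda=R_\mu\cP^\perp=0,\qquad \cP(H-\cE_\mu)R_\mu=R_\mu(H-\cE_\mu)\cP=\Lambda-\cP.
\end{equation}
Finally, we set
\[
r_\delta:=\max_{1\le\mu\le\nu}\norm{A^\delta R_\mu},\qquad c_\cP:=\norm{A\cP A^{-1}}.
\]
As in~\cite{GarSta24}, the quantities which appear in a bound are assumed to be finite.

\section{Main results}\label{sec:results}

\subsection{Clusters of eigenmodes}

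\begin{theorem}[Expansion of the error, with exact remainder]\label{thm:main}
In the setting of Section~\ref{sec:def}, define
\[
L:=\sum_{\mu=1}^\nu(1+R_\mu H)\cP^\perp\Gamma P_{\psi_\mu},\qquad
W:=\sum_{\mu=1}^\nu R_\mu\Gamma\cP^\perp HP_{\psi_\mu}.
\]
Then
\begin{equation}\label{eq:expansion}
\Gamma-\Lambda=L+L^*+\Omega,
\end{equation}
where
\begin{equation}\label{eq:Omega}
\Omega=\Delta^2(1-2\Lambda)-W-W^*,
\end{equation}
and for $\delta\in\{0,1\}$,
\begin{equation}\label{eq:bound}
\nor{\Omega}{2,\delta}\le\norm{\Delta}\Big(\nor{\Delta}{2,\delta}+\big(r_\delta+r_0\norm{A^\delta\Lambda}\big)\norm{\cP^\perp H\Lambda}\,\nor{\cP^\perp\Gamma}{2}\Big).
\end{equation}
In particular,
\begin{multline}\label{eq:GS}
\nor{\Omega}{2,\delta}\le c_A^\delta\nor{\cP^\perp\Gamma}{2,\delta}^2
+\big(1+(c_Ac_\cP^2)^\delta\big)\big(1+c_A(1+c_A)\norm{A\Lambda}\big)^{2\delta}\nor{\Delta}{2,\delta}^2\\
+2\big(c_\cP^\delta+\nu c_A^\delta\norm{\cP^\perp H\Lambda}\,r_\delta\big)\big(c_A(1+c_A\norm{A\Lambda})\big)^\delta\nor{\cP^\perp\Gamma}{2,\delta}\nor{\Delta}{2,\delta}.
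\end{multline}
\end{theorem}

The proof occupies Section~\ref{sec:proof}. Statements~\eqref{eq:expansion} and~\eqref{eq:GS} form~\cite[Theorem 3.1]{GarSta24}, with its original constants. In the statement printed there, $R_\mu H$ and $HR_\mu$ are interchanged. The order used here is the one which is proved and applied in~\cite{GarSta24}, and Appendix~\ref{sec:order} shows that the other one fails.

\subsection{One eigenmode}

The identity which gives the off-diagonal part of $\Delta$ also yields~\cite[Proposition 3.2]{GarSta24}, as we show in Section~\ref{sec:proof_vec}.

\begin{proposition}[Errors on the eigenvector and on the eigenvalue]\label{prop:vec}
Take $\nu=1$, omit the index $\mu$, and choose the phases so that $\ps{\psi,\phi}\in\R$. Then, with $e:=\phi-\psi$ and $\ep:=E-\cE$,
\begin{align}
e&=(1+RH)\cP^\perp\phi-\tfrac12\norm{e}^2\psi-\ep Re,\label{eq:vec}\\
\ep&=\ps{\cP^\perp\phi,(\cE-H)(1+RH)\cP^\perp\phi}+\ep\norm{e}^2\label{eq:val}\\
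&\qquad-\norm{e}^2\re\ps{\cP^\perp\phi,(H-E)e}+\ep^2\ps{e,Re}.\nonumber
\end{align}
\end{proposition}

\subsection{Coupling with perturbation theory}

Consider $H(\lambda)=\sum_{n=0}^M\lambda^nH^n$, where the $H^n$ are self-adjoint, and where the domains of $A$ and of all the $H^n$ contain $\Dom H^0$. Assume that $H_\cP(0)$ is self-adjoint, and that some finite set of real numbers lies in the discrete spectra of both $H(0)$ and $H_\cP(0)$, with the same spectral subspace, of dimension $\nu$. These conditions hold in~\cite[Sections 4 and 5]{GarSta24}. In particular $\Dom H^0\subset\Dom A$ there, since the unperturbed eigenvectors have finite energy and the partial inverses of $H^0$ map into $\Dom A$.

For small real $\lambda$, the Rellich--Kato theorem~\cite[Chapter VII, Sections 1--3]{Kato} states that the spectrum of each of $H(\lambda)$ and $H_\cP(\lambda)$ near this set consists of $\nu$ analytic eigenvalues, with analytic orthonormal eigenvectors. We label them so that $\cE_\mu(0)=E_\mu(0)$. The objects of Section~\ref{sec:def} now depend on $\lambda$, and we write $\Gamma(\lambda)=\sum_{n\ge0}\lambda^n\Gamma^n$.

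\begin{corollary}[Reduced spaces containing derivatives]\label{cor:pt}
There exist $b,c,\lambda_0>0$, depending only on $A$, $\cP$, the $H^n$ and the cluster, with the following property. If $\ell\ge0$ is such that $\cP^\perp\Gamma^n=0$ for $0\le n\le\ell$, and
\[
X:=\sum_{\mu=1}^\nu\big(1+R_\mu(0)H(0)\big)\cP^\perp\Gamma^{\ell+1}P_{\phi_\mu(0)},
\]
then for $\delta\in\{0,1\}$ and $-\lambda_0<\lambda<\lambda_0$,
\begin{equation}\label{eq:pt}
\nor{\Gamma(\lambda)-\Lambda(\lambda)-\lambda^{\ell+1}(X+X^*)}{2,\delta}\le c\,(b|\lambda|)^{\ell+2}.
\end{equation}
\end{corollary}

The estimate of~\cite[Corollary 5.1]{GarSta24} follows by the triangle inequality. Our proof, in Section~\ref{sec:proof_pt}, needs no recursive formula for the $\Gamma^n$. We do not revisit the perturbative estimates of~\cite{GarSta24} on individual eigenvectors.

\subsection{Remarks}

\begin{remark}[The remainder is exactly quadratic]
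With respect to $\cH=\Lambda\cH\oplus\Lambda^\perp\cH$, the first term of~\eqref{eq:Omega} is block diagonal by~\eqref{eq:diag} below, while $W=\Lambda^\perp W\Lambda$. Since $\Delta$ has rank at most $2\nu$,
\[
\nor{\Omega}{2}^2=\nor{\Delta^2}{2}^2+2\nor{W}{2}^2\ge\frac{1}{2\nu}\nor{\Delta}{2}^4.
\]
\end{remark}

\begin{remark}[An explicit smallness condition]\label{rq:absorb}
The prefactor in~\eqref{eq:bound} is an operator norm, even for $\delta=1$. Hence $\norm{\Delta}\le\frac12$ is enough to absorb the term $\norm{\Delta}\,\nor{\Delta}{2,\delta}$, and~\eqref{eq:expansion} then gives
\[
\nor{\Delta}{2,\delta}\le2\nor{L+L^*}{2,\delta}+\big(r_\delta+r_0\norm{A^\delta\Lambda}\big)\norm{\cP^\perp H\Lambda}\,\nor{\cP^\perp\Gamma}{2}.
\]
\end{remark}

\begin{remark}[Reduction in the sense of forms]\label{rq:forms}
When $A^{-1}HA^{-1}$ is bounded and $c_\cP<+\infty$, one may instead define $H_\cP$ by restricting the form $h$ of $H$ to $\cP\Dom A$. Then $R_\mu Hu$ is defined for $u\in\Dom A$ by $\ps{v,R_\mu Hu}=h(R_\mu v,u)$, and the last equality of~\eqref{eq:R} holds on $\Dom A$. The proof of Theorem~\ref{thm:main} is unchanged: it uses this equality only on $\Gamma\cH\subset\Dom A$, and the finiteness of $\norm{\cP^\perp H\Lambda}$ means that $\psi_\mu\in\Dom H$.
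\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The two identities}

We have $\Delta^2=\Gamma+\Lambda-\Gamma\Lambda-\Lambda\Gamma$ and $\Delta^2\Lambda=\Lambda-\Lambda\Gamma\Lambda$, hence
\begin{equation}\label{eq:diag}
\Delta=\Lambda^\perp\Gamma\Lambda+\Lambda\Gamma\Lambda^\perp+\Delta^2(1-2\Lambda).
\end{equation}
Next, by~\eqref{eq:R}, $R_\mu(H-\cE_\mu)(\cP+\cP^\perp)=\Lambda-\cP+R_\mu H\cP^\perp$. Adding $\Lambda^\perp$ gives
\begin{equation}\label{eq:key}
(1+R_\mu H)\cP^\perp=\Lambda^\perp+R_\mu(H-\cE_\mu).
\end{equation}
We apply~\eqref{eq:key} to the vector $\Gamma\psi_\mu$. As $\Gamma$ commutes with $H$ and $\cP H\psi_\mu=\cE_\mu\psi_\mu$,
\[
(H-\cE_\mu)\Gamma\psi_\mu=\Gamma(H-\cE_\mu)\psi_\mu=\Gamma\cP^\perp H\psi_\mu,
\]
so $L=\Lambda^\perp\Gamma\Lambda+W$. Substituting this and its adjoint in~\eqref{eq:diag} proves~\eqref{eq:expansion} and~\eqref{eq:Omega}.

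\subsection{Bound on the remainder}

Since $1-2\Lambda$ is unitary,
\[
\nor{\Delta^2(1-2\Lambda)}{2,\delta}\le\nor{\Delta}{2,\delta}\norm{\Delta}.
\]
From $R_\mu\Lambda=0$ we get $R_\mu\Gamma=R_\mu\Delta\Gamma$. Thus $W\psi_\mu=R_\mu T\psi_\mu$, where
\[
T:=\Delta\,(\Gamma\cP^\perp)(\cP^\perp H\Lambda),\qquad \nor{T}{2}\le\norm{\Delta}\,\nor{\cP^\perp\Gamma}{2}\,\norm{\cP^\perp H\Lambda}.
\]
As $W=W\Lambda$,
\begin{align*}
\nor{W}{2,\delta}&=\Big(\sum_{\mu=1}^\nu\norm{A^\delta R_\mu T\psi_\mu}^2\Big)^{1/2}\le r_\delta\nor{T}{2},\\
\nor{W^*}{2,\delta}&=\nor{A^\delta\Lambda W^*}{2}\le\norm{A^\delta\Lambda}\,\nor{W}{2}\le r_0\norm{A^\delta\Lambda}\,\nor{T}{2}.
\end{align*}
Adding the bounds on the three terms of~\eqref{eq:Omega} gives~\eqref{eq:bound}.

\subsection{The original constants}

Inserting $A^{-\delta}A^\delta$ shows that $\norm{\Delta}\le c_A^\delta\nor{\Delta}{2,\delta}$, $\nor{\cP^\perp\Gamma}{2}\le c_A^\delta\nor{\cP^\perp\Gamma}{2,\delta}$ and $r_0\le c_A^\delta r_\delta$. So~\eqref{eq:bound} implies
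\[
\nor{\Omega}{2,\delta}\le c_A^\delta\nor{\Delta}{2,\delta}^2+2c_A^{2\delta}\big(1+c_A\norm{A\Lambda}\big)^\delta r_\delta\norm{\cP^\perp H\Lambda}\,\nor{\cP^\perp\Gamma}{2,\delta}\nor{\Delta}{2,\delta}.
\]
We have $\nu\ge1$, and $c_\cP\ge1$ because $A\cP A^{-1}$ is a nonzero idempotent. These two terms are therefore at most the second and third terms of~\eqref{eq:GS}, respectively. \qed

\section{Proof of Proposition~\ref{prop:vec}}\label{sec:proof_vec}

Let $s:=\ps{\psi,\phi}$, so that $\norm{e}^2=2(1-s)$. Applying~\eqref{eq:key} to $\phi$ gives
\[
x:=(1+RH)\cP^\perp\phi=\phi-s\psi+\ep R\phi,
\]
which is~\eqref{eq:vec} because $R\psi=0$. It also shows that $x\in\Dom H$ and, by~\eqref{eq:R}, that $\cP(\cE-H)x=-\ep\cP\phi+\ep(\cP-\Lambda)\phi=-\ep s\psi$. Therefore
\[
\ps{\cP^\perp\phi,(\cE-H)x}=-\ep\ps{\phi,x}+\ep s^2=\ep(2s^2-1)-\ep^2\ps{e,Re}.
\]
Moreover $\ps{\cP^\perp\phi,(H-E)e}=-\ps{\phi,(H-\cE)\psi}=-\ep s$. The right-hand side of~\eqref{eq:val} thus equals $\ep(2s^2-1)+2\ep(1-s)(1+s)=\ep$. \qed

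\section{Proof of Corollary~\ref{cor:pt}}\label{sec:proof_pt}

\subsection{Analyticity}

Let $\cC$ be a union of small disjoint circles, one around each distinct $E_\mu(0)$, with the rest of the spectra of $H(0)$ and $H_\cP(0)$ outside. Let $B$ be $A^\delta$ or one of the $H^n$. By the closed graph theorem and the resolvent identity, $B(z-H(0))^{-1}$ is bounded uniformly in $z\in\cC$. The Neumann series
\[
B(z-H(\lambda))^{-1}=B(z-H(0))^{-1}\sum_{k\ge0}\Big(\big(H(\lambda)-H(0)\big)(z-H(0))^{-1}\Big)^k
\]
is then analytic near $\lambda=0$, uniformly in $z\in\cC$. The same argument applies to $BG(z,\lambda)$, where $G(z,\lambda):=(z-H_\cP(\lambda))^{-1}\cP$, because $\Dom H_\cP(0)\subset\Dom H^0$. By the spectral theorem, $\Gamma(\lambda)$, $\Lambda(\lambda)$ and $R_\mu(\lambda)$ are the integrals $\frac1{2\pi i}\oint_\cC$ of
\[
(z-H(\lambda))^{-1},\qquad G(z,\lambda),\qquad (z-\cE_\mu(\lambda))^{-1}G(z,\lambda),
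\]
respectively. Hence $A^\delta\Gamma$, $A^\delta\Lambda$, $R_\mu$, $HR_\mu$ and $H\Lambda$ are analytic in $\lambda$, in operator norm. Cauchy's inequalities provide $a,b>0$ such that
\[
A^\delta\Delta(\lambda)=\sum_{n\ge0}\lambda^nF_n,\qquad\norm{F_n}\le ab^n.
\]

\subsection{The first coefficients}

In this step all the error terms have rank at most $4\nu$, so their operator and Hilbert--Schmidt norms differ by a factor at most $2\sqrt\nu$. Since $R_\mu(0)$ depends on $\mu$ only through $E_\mu(0)$, we may replace $\phi_\mu(0)$ by $\psi_\mu(0)$ in $X$. As $\lambda\to0$ in $\R$, we thus have
\[
\Delta(\lambda)=O(\lambda),\qquad\cP^\perp\Gamma(\lambda)=O(\lambda^{\ell+1}),\qquad L(\lambda)=\lambda^{\ell+1}X+O(\lambda^{\ell+2}).
\]
We use Theorem~\ref{thm:main} with $\delta=0$. Remark~\ref{rq:absorb} gives $\Delta(\lambda)=O(\lambda^{\ell+1})$, then~\eqref{eq:bound} gives $\Omega(\lambda)=O(\lambda^{\ell+2})$, and so
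\[
\Delta(\lambda)=\lambda^{\ell+1}(X+X^*)+O(\lambda^{\ell+2}).
\]
For either value of $\delta$, the Taylor coefficients of $\Delta$ are the $A^{-\delta}F_n$. Therefore $F_n=0$ for $n\le\ell$, and $F_{\ell+1}=A^\delta(X+X^*)$. For $b|\lambda|\le\frac12$, the rest of the series has operator norm at most $2a(b|\lambda|)^{\ell+2}$, which gives~\eqref{eq:pt} with $c=4a\sqrt\nu$. \qed

\appendix

\section{Order of the factors in the leading term}\label{sec:order}

The statement of~\cite[Theorem 3.1]{GarSta24} has $(1+HR_\mu)\cP^\perp$ where $L$ has $(1+R_\mu H)\cP^\perp$. The latter is what appears in~\cite[Sections 5.2 and 7.7]{GarSta24}. Since $R_\mu\cP^\perp=0$, the printed leading term would reduce to $\cP^\perp\Gamma\Lambda+\Lambda\Gamma\cP^\perp$.

To see that this is a misprint, take $\cH=\C^3$, $A=1$, $\nu=1$, let $\cP$ project onto the first two coordinates, and for $t\in\R$ set
\[
H=\begin{pmatrix}-t^2&0&t\\0&1&1\\t&1&0\end{pmatrix},\qquad
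\phi=\frac1{\sqrt{1+2t^2}}\begin{pmatrix}1\\-t\\t\end{pmatrix},\qquad
\psi=\begin{pmatrix}1\\0\\0\end{pmatrix}.
\]
Then $H\phi=0$, $H_\cP\psi=-t^2\psi$ and $r_0\le1$, and the right-hand side of~\eqref{eq:GS} is $O(t^2)$ as $t\to0$. But the $(2,1)$ entry of $\Gamma-\Lambda-\cP^\perp\Gamma\Lambda-\Lambda\Gamma\cP^\perp$ is $-t/(1+2t^2)$.

\end{document}
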